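# Full support of Pollicott–Ruelle resonant states by rescaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weich proved that every nonzero generalized Pollicott–Ruelle resonant state of a transitive smooth Anosov flow, with any smooth potential, has full support. We give a short proof that uses no invariant measure, no ergodicity and no absolute continuity of foliations. These are replaced by an elementary local fact about distributions, proved by zooming in at one point.

## 1. Introduction

Let $M$ be a compact Riemannian manifold without boundary, of dimension $n$. Let $X$ be a smooth vector field whose flow $\varphi_t$ is Anosov. Thus there is a continuous invariant splitting $TM=E_0\oplus E_s\oplus E_u$ with $E_0=\mathbb RX$, and there are $C,\kappa>0$ with
$$\|d\varphi_t|_{E_s}\|,\ \|d\varphi_{-t}|_{E_u}\|\le Ce^{-\kappa t}\qquad(t\ge0).$$
The flow is *transitive* if it has a dense orbit.

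Let $V\in C^\infty(M;\mathbb C)$ and $P=-iX+V$. The Pollicott–Ruelle resonances are the eigenvalues $\lambda$ of $P$ on the anisotropic Sobolev spaces $H_{sG}\subset\mathcal D'(M)$, for $s$ large [FS, DZ, DG]. A *resonant state* is an element of $H_{sG}$ annihilated by $P-\lambda$. A *generalized resonant state* is one annihilated by a power of $P-\lambda$.

**Theorem 1** (Weich [W]). *If the flow is transitive, then every nonzero generalized resonant state has support equal to $M$.*

### Previous proofs

Weich covers $M$ by product neighbourhoods and multiplies the state by indicator functions of unions of stable leaves. His argument needs two substantial theories.

- To show that the leaves missing the support have full measure, it uses the SRB measure, its ergodicity, and the absolute continuity of stable holonomies.
- To estimate the products, it disintegrates Lebesgue measure along the stable foliation. It needs uniform bounds on all leafwise derivatives of the conditional densities, which come from the regularity of holonomy Jacobians [GLP, Appendix E].

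As noted in [W], earlier special cases and analogues follow from [GL, DFG].

Lefeuvre and Potrie [LP, Corollary 1.5] recently reproved and sharpened the theorem. In our sign convention, they show that a resonant state is zero if its restriction to an open piece of one strong stable leaf vanishes. The tools of their paper are a leafwise pseudodifferential calculus, absolute continuity with leafwise smooth Jacobians, and a Fubini theorem for distributions.

### What is new

We remove both the ergodic theory and the disintegration. In their place we prove the following statement, which involves no dynamics and which I have not found in the literature. Below, $D$ is an open ball centred at $0$ in $\mathbb R^d$.

**Proposition 2.** *Let $U\subset\mathbb R^n$ be open. Let $z\mapsto\gamma_z$ be a continuous map $U\to C^\infty(D,\mathbb R^n)$ with $\gamma_z(0)=z$, and put $A_z=d\gamma_z(0)$. Let $u$ be a distribution with compact support in $U$, and let $\Gamma\subset\mathbb R^n$ be a closed cone. Suppose that*

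(i) *$\hat u$ is integrable on $\mathbb R^n\setminus\Gamma$;*

(ii) *$A_z^T\xi\ne0$ for all $z\in U$ and $\xi\in\Gamma\setminus\{0\}$;*

(iii) *for a dense set of $z\in U$, the disc $\gamma_z(D)$ misses $\operatorname{supp}u$.*

*Then $u=0$.*

The discs need not form a foliation, and the dense set may be countable. The idea is that, under magnification, a continuous family of discs becomes a family of parallel planes, so its transverse irregularity disappears. If $u\neq0$, suitable magnifications of $u$ have a nonzero limit. But that limit vanishes on every one of the planes, which is a contradiction.

### Quoted results

Apart from textbook analysis, the proof of Theorem 1 uses two background facts. Both are also assumed in [W], and neither involves transitivity.

**(F1) Wavefront set** ([FS, Theorem 1.7]; with a potential, [DG, Theorem 2]). Every resonant state $u$ satisfies $\operatorname{WF}(u)\subset E_u^*$, where $E_u^*\subset T^*M$ is the annihilator of $E_0\oplus E_u$.

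**(F2) Stable manifold theorem** ([HP, HPS]). Let $d=\dim E_s$. Every point of $M$ has a neighbourhood $U$ with a continuous map $U\ni z\mapsto\gamma_z\in C^\infty(D,M)$ such that $\gamma_z(0)=z$ and $\gamma_z$ is an embedding everywhere tangent to $E_s$.

The idea of playing (F1) against stable discs that miss the support is Weich's. Rescaling at an extremal point and scale is a familiar device; compare Simon's proof of the Schauder estimates [S] and Preiss's tangent measures [Pr].

Sections 2–4 contain the complete proof. Throughout, $\mathcal S$ is the Schwartz space on $\mathbb R^n$, and pairings are bilinear.

## 2. A nonzero distribution has a nonzero blow-up

**Lemma 3.** *Let $u\ne0$ be a compactly supported distribution on $\mathbb R^n$. There are points $x_j\to x_*\in\operatorname{supp}u$, positive numbers $r_j\to0$, and a bounded sequence $c_j>0$ such that*
$$v_j:=c_j\,u(x_j+r_j\,\cdot\,)$$
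*converges in $\mathcal S'$ to some $v\ne0$. Moreover, $\langle v_j,\psi_j\rangle\to\langle v,\psi\rangle$ whenever $\psi_j\to\psi$ in $\mathcal S$.*

*Proof.* For $t>0$, the heat flow $e^{t\Delta}u$ is a nonzero Schwartz function. The function $B(t)=\|e^{t\Delta}u\|_\infty$ is positive, continuous and nonincreasing. Since $\hat u$ grows at most polynomially, there is an integer $m\geq1$ with $t^mB(t)\to0$ as $t\to0$.

Let $t_j$ maximize $t^mB(t)$ on $(0,1/j]$, and let $x_j$ maximize $|e^{t_j\Delta}u|$. Put
$$r_j=\sqrt{t_j},\qquad c_j=1/B(t_j)\le1/B(1).$$
As $t\to0$, the function $e^{t\Delta}u$ tends to $0$ uniformly outside any neighbourhood of $\operatorname{supp}u$. Since $|e^{t_j\Delta}u(x_j)|\ge B(1)$, a subsequence of $x_j$ converges to some $x_*\in\operatorname{supp}u$.

By scaling, $e^{t\Delta}v_j(y)=c_j\,(e^{tt_j\Delta}u)(x_j+r_jy)$. Hence
$$|e^{\Delta}v_j(0)|=1,\qquad \|e^{t\Delta}v_j\|_\infty=\frac{B(tt_j)}{B(t_j)}\le\max(t^{-m},1).\tag{1}$$
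The inequality follows from the choice of $t_j$ when $t\le1$, and from monotonicity when $t\ge1$. Therefore
$$f_j:=(1-\Delta)^{-m-1}v_j=\frac1{m!}\int_0^\infty t^me^{-t}\,e^{t\Delta}v_j\,dt$$
satisfies $\|f_j\|_\infty\le2$. Along a subsequence, $f_j\to f$ weak-$*$ in $L^\infty$. Put $v=(1-\Delta)^{m+1}f$. If $\psi_j\to\psi$ in $\mathcal S$, then $(1-\Delta)^{m+1}\psi_j$ converges in $L^1$, so
$$\langle v_j,\psi_j\rangle=\langle f_j,(1-\Delta)^{m+1}\psi_j\rangle\to\langle v,\psi\rangle.$$
Testing against the heat kernel and using (1) gives $|e^\Delta v(0)|=1$. Thus $v\ne0$. ∎

## 3. Proof of Proposition 2

Suppose that $u\ne0$. Apply Lemma 3, and put $A=A_{x_*}$. We will show that $v=0$.

By (ii), there is $\varepsilon>0$ with $|A^T\xi|\ge\varepsilon|\xi|$ on $\Gamma$. Take $\beta\in C_c^\infty((-4,4);[0,1])$ equal to $1$ on $[0,1]$, and set
$$q(\xi)=\beta\!\left(\frac{\varepsilon^2|\xi|^2}{1+|A^T\xi|^2}\right).$$
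Then
$$q=1\ \text{ on }\Gamma\text{ and near }0,\qquad |A^T\xi|\ge\tfrac\varepsilon2|\xi|-1\ \text{ on }\operatorname{supp}q.\tag{2}$$
Let $Q$ be the Fourier multiplier with symbol $q$. It is continuous on $\mathcal S$ and on $\mathcal S'$. It equals its own transpose, because $q$ is even.

**Step 1: the frequencies removed by $Q$ are negligible.** By Fourier inversion and scaling,
$$\|(1-Q)v_j\|_\infty\le c_j\int_{\mathbb R^n\setminus\Gamma}\bigl(1-q(r_j\xi)\bigr)\,|\hat u(\xi)|\,d\xi\longrightarrow0.\tag{3}$$
The limit follows from (i), dominated convergence and the boundedness of $c_j$. In particular, $Qv=v$.

**Step 2: $v$ vanishes on every plane $y+A\mathbb R^d$.** Fix a probability density $\theta\in C_c^\infty(\mathbb R^d)$ and a point $y\in\mathbb R^n$. Let $\sigma_y$ be the image of the measure $\theta(b)\,db$ under $b\mapsto y+Ab$. The precise claim is
$$Q\sigma_y\in\mathcal S\qquad\text{and}\qquad\langle v,Q\sigma_y\rangle=0.\tag{4}$$

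For large $j$, use (iii) to choose $z_j\in U$, within distance $r_j^2$ of $x_j+r_jy$, whose disc misses $\operatorname{supp}u$. The magnified disc
$$g_j(b)=\frac{\gamma_{z_j}(r_jb)-x_j}{r_j},\qquad b\in r_j^{-1}D,$$
then misses $\operatorname{supp}v_j$. We have $g_j(0)\to y$ and $z_j\to x_*$. Locally uniformly in $b$, the derivative $dg_j(b)=d\gamma_{z_j}(r_jb)$ tends to $A$, and the derivatives of order $k\ge2$ are $O(r_j^{k-1})$. So $g_j(b)\to y+Ab$ in $C^\infty_{\rm loc}$.

Let $\nu_j$ be the image of $\theta(b)\,db$ under $g_j$. Then
$$\partial^\alpha\hat\nu_j(\xi)=\int e^{-i\xi\cdot g_j(b)}\,(-ig_j(b))^\alpha\,\theta(b)\,db.$$
For large $j$ we have $\|dg_j-A\|\le\varepsilon/4$ on $\operatorname{supp}\theta$. By (2), the gradient of the phase there satisfies
$$|dg_j(b)^T\xi|\ge\tfrac\varepsilon4|\xi|-1\qquad(\xi\in\operatorname{supp}q).$$
Integration by parts [H, Theorem 7.7.1] therefore gives
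$$|\partial^\alpha\hat\nu_j(\xi)|\le C_{\alpha,N}(1+|\xi|)^{-N}\qquad(\xi\in\operatorname{supp}q)$$
for all $\alpha$ and $N$, uniformly in large $j$. So $q\hat\nu_j$ is bounded in $\mathcal S$. It converges to $q\hat\sigma_y$ in $C^\infty_{\rm loc}$, and hence in $\mathcal S$. That is, $Q\nu_j\to Q\sigma_y$ in $\mathcal S$.

Now let $\rho_j$ be smooth probability densities whose supports shrink to $\{0\}$ so fast that the support of $\phi_j=\rho_j*\nu_j\in C_c^\infty$ misses $\operatorname{supp}v_j$. Then $\|\phi_j\|_{L^1}=1$, and $Q\phi_j=\rho_j*Q\nu_j\to Q\sigma_y$ in $\mathcal S$. By Lemma 3 and (3),
$$0=\langle v_j,\phi_j\rangle=\langle v_j,Q\phi_j\rangle+\langle(1-Q)v_j,\phi_j\rangle\longrightarrow\langle v,Q\sigma_y\rangle.$$
This proves (4).

**Step 3: $v=0$.** Let $\psi\in C_c^\infty(\mathbb R^n)$. The function $Q\sigma_y$ is the translate of $Q\sigma_0$ by $y$. Integrating (4) against $\psi(y)\,dy$ and using $Qv=v$, we get
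$$0=\langle v,Q(\psi*\sigma_0)\rangle=\langle v,\psi*\sigma_0\rangle.$$
Let the support of $\theta$ shrink to $\{0\}$. Then $\psi*\sigma_0\to\psi$ in $C_c^\infty$, so $\langle v,\psi\rangle=0$. Thus $v=0$, contradicting Lemma 3. ∎

## 4. Proof of Theorem 1

Suppose that a nonzero generalized resonant state does not have full support. Apply the largest power of $P-\lambda$ that does not annihilate it. Differential operators do not enlarge supports, so we obtain a resonant state $u\ne0$ with $\Sigma:=\operatorname{supp}u\ne M$. The equation $Xu=i(\lambda-V)u$ gives
$$\varphi_t^*u=\exp\Big(i\int_0^t(\lambda-V\circ\varphi_\tau)\,d\tau\Big)\,u,\tag{5}$$
so $\Sigma$ is invariant. In particular, $M$ is not a single orbit, and so $n\ge2$.

We use transitivity in the following standard form.

**(T)** *For nonempty open sets $O,O'\subset M$, there are arbitrarily large $t$ with $\varphi_t(O)\cap O'\ne\emptyset$.*

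To see this, let $x_0$ have a dense orbit. Compact orbit segments are nowhere dense, so $x_0$ belongs to its own $\alpha$-limit set or its own $\omega$-limit set. That limit set is closed and invariant, hence equal to $M$. In either case, the orbit has a visit to $O$ followed by a visit to $O'$, with an arbitrarily long time in between.

Fix $p\in\Sigma$, and take the stable discs $\gamma_z$, $z\in U$, given by (F2) near $p$. Shrink $U$ and $D$ so that the discs lie in one coordinate chart and have uniformly bounded first derivatives. In this chart we check the hypotheses of Proposition 2 for a cutoff of $u$.

*Hypotheses (i) and (ii).* The kernel of $A_p^T$ is the annihilator of $E_s(p)$, so it meets $E_u^*(p)$ only at $0$. Choose a closed cone $\Gamma$ that contains $E_u^*(p)\setminus\{0\}$ in its interior and meets $\ker A_p^T$ only at $0$. By continuity, (ii) holds after shrinking $U$. By (F1) and the definition of the wavefront set [H, §8.1], there is $\chi\in C_c^\infty(U)$ with $\chi(p)\neq0$ such that $\widehat{\chi u}$ decreases rapidly outside $\Gamma$. So $\chi u$ satisfies (i).

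*Hypothesis (iii).* Choose a ball $B(x',2\delta)\subset M\setminus\Sigma$. Since the discs are tangent to $E_s$,
$$\operatorname{dist}\bigl(\varphi_t(\gamma_z(b)),\varphi_t(z)\bigr)\le C'e^{-\kappa t}\qquad(z\in U,\ b\in D,\ t\ge0).$$
Let $O\subset U$ be nonempty and open. By (T), there are $z\in O$ and $t>0$ with $\varphi_t(z)\in B(x',\delta)$ and $C'e^{-\kappa t}<\delta$. Then $\varphi_t(\gamma_z(D))$ misses $\Sigma$. By invariance, $\gamma_z(D)$ misses $\Sigma$ too, and hence misses $\operatorname{supp}(\chi u)$. This proves (iii).

Proposition 2 gives $\chi u=0$, contradicting $p\in\operatorname{supp}u$. ∎

## 5. Two complements

Nothing in this section is needed for the proof above.

### Vanishing on a single leaf

Hypothesis (iii) can be weakened to: *for a dense set of $z$, the pullback $\gamma_z^*u$ is defined in the sense of [H, Theorem 8.2.4] and is zero.* Indeed, pullbacks are limits of pullbacks of mollifications. So in Step 2 we can choose $\rho_j$ with $|\langle v_j,\phi_j\rangle|\le1/j$, which suffices.

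This also recovers [LP, Corollary 1.5] without absolute continuity. Suppose that a resonant state $u$ restricts to zero on a nonempty open piece $W$ of a strong stable leaf. By (T) and Baire's theorem, the points whose $\alpha$-limit set is $M$ are dense. They form a union of weak unstable leaves, so by transversality $W$ contains such a point $x$. For all large $t$, the set $\varphi_{-t}(W)$ contains the local stable disc at $\varphi_{-t}(x)$, and by (5) the restriction of $u$ to it is zero. The centres of these discs are dense, so the argument of Section 4 gives $u=0$. For sections of a smooth vector bundle, replace the factor in (5) by the corresponding bundle isomorphism and apply Proposition 2 to each component.

### A spectral shortcut

If one grants the classical theory of SRB measures, there is a different argument of a few lines. It uses the following two facts in place of (F1) and (F2).

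- There is a probability measure $\mu$ of full support such that $\frac1T\int_0^Tf(\varphi_tx)\,dt\to\mu(f)$ for every continuous $f$ and Lebesgue almost every $x$ [BR].
- Let $L=X+\operatorname{div}X$, the transpose of $-X$. For $s$ large, $H=H_{sG}$ contains the given resonant state, contains $C^\infty(M)$ densely, and is stable under multiplication by smooth functions. Moreover, $(z+L)^{-1}:H\to H$ is meromorphic in $\operatorname{Re}z>-1$ [FS, DZ, DG].

Let $u$ be a resonant state with support $\Sigma\ne M$. Take a smooth $f\ge0$, not identically zero, supported outside $\Sigma$. For $w\in H$ and large $\operatorname{Re}z$,
$$\ell_z(w):=z\langle(z+L)^{-1}w,f\rangle=z\int_0^\infty e^{-zt}\langle w,f\circ\varphi_t\rangle\,dt.$$
This follows by integrating the $t$-derivative of $e^{-zt}\langle(z+L)^{-1}w,f\circ\varphi_t\rangle$, since each $C^k$ norm of $f\circ\varphi_t$ grows at most exponentially.

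For smooth $w$, the identity persists for $\operatorname{Re}z>0$, and the right side tends to $\mu(f)\langle w,1\rangle$ as $z\downarrow0$. This is the known link between $\mu$ and the residue at zero [BL]. The Laurent coefficients of $\ell_z$ at $0$ are continuous functionals on $H$. By density, $\ell_z$ is therefore regular at $0$, and $\ell_0(w)=\mu(f)\langle w,1\rangle$ for all $w\in H$.

Now take $w=\psi u$ with $\psi$ smooth. Since $\Sigma$ is invariant, $\langle w,f\circ\varphi_t\rangle=0$ for all $t$. Analytic continuation gives $0=\ell_0(w)=\mu(f)\langle u,\psi\rangle$. As $\mu(f)>0$, we conclude that $u=0$.
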